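\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\CLS}{C_{\rm LS}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent{\rm (#1).}\quad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{A Polynomial Time Particle Method for Mean Field Optimization Regularized by Fisher Information}
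\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimization of a convex function of a probability measure on $\R^d$, regularized by the Fisher information, when its linear derivative is the sum of a strongly convex function and an $L$-Lipschitz one. We prove that the minimizer can be sampled in time polynomial in the dimension and in the inverse accuracy. The algorithm is noisy gradient descent on a ring of replicas of an $N$-particle system. The main step is a log-Sobolev inequality for this discrete path integral, uniform in the dimension, the number of particles, the inverse temperature and the mesh. The cost contains a factor $e^{O(L^2)}$, and we show that every algorithm needs $e^{\Omega(L^2)}$ queries. We also obtain a spectral gap for mean field Bose Hamiltonians with convex interaction, uniform in $N$ and $d$, and a polynomial time algorithm for the corresponding monotone ergodic mean field games, potential or not.
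\end{abstract}

\section{Introduction}

The training of a wide two-layer neural network can be written as the minimization of a convex function $F$ of the law $p$ of its neurons \cite{MMN,CB}. With the entropy as a regularizer, this problem now has a theory that goes all the way to an algorithm. The mean field Langevin (MFL for short) dynamics converges exponentially fast \cite{HRSS,NWS,Chizat}, its particle system satisfies a log-Sobolev inequality uniformly in the number of particles \cite{Wang,CNZ}, and the minimizer can be sampled at a cost polynomial in the dimension \cite{Kook,CNZ}.

Claisse, Conforti, Ren and Wang \cite{CCRW} proposed to regularize by the Fisher information instead:
\begin{equation}\label{eq:problem}
\inf_p\ \fF^\sigma(p),\qquad \fF^\sigma(p):=F(p)+\sigma^2\int_{\R^d}|\nabla\sqrt p|^2 .
\end{equation}
The minimizer $p^*$ is the ground state density of a nonlinear Schr\"odinger operator, and also the equilibrium of an ergodic mean field game. They proved that a nonlinear flow of densities, the mean field Schr\"odinger dynamics, converges exponentially fast to $p^*$. They also sketched a birth and death Monte Carlo scheme, without error analysis, with high dimensional problems in view. This leaves open whether $p^*$ can actually be computed when $d$ is large. The obstacle is that the Fisher information of an empirical measure is infinite, and that estimating $\nabla\log p$ from samples is in general exponentially expensive in $d$.

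In this paper we answer this question under the structural assumption of \cite{CCRW}. We do not discretize their flow. We take $n$ replicas $x_0,\dots,x_{n-1}\in(\R^d)^N$ of a network with $N$ neurons, place them on a ring, and tie each neuron to its two neighbouring copies by springs. For $\sigma^2=1/2$ the resulting loss is
\begin{equation}\label{eq:action}
S(x):=\sum_{i\in\mathbb Z/n\mathbb Z}\Big(\frac{|x_{i+1}-x_i|^2}{2h}+hNF(\mu_{x_i})\Big),
\qquad \mu_y:=\frac1N\sum_{k=1}^N\delta_{y^k}.
\end{equation}
The Gibbs measure $\pi\propto e^{-S}$ is the discrete Feynman path integral of $N$ quantum particles at inverse temperature $\beta=nh$. Each replica approximates $(p^*)^{\otimes N}$ when $N,\beta\to\infty$ and $h\to0$. All three limits threaten the mixing of the Langevin dynamics of $S$, since the non-convex part of $S$ has size $\beta N$ and the springs have stiffness $1/h$.

Our main result is that the log-Sobolev constant of $\pi$ is bounded \emph{uniformly in $N$, $\beta$, $h$ and $d$}, with no smallness condition on the interaction. It follows that $p^*$ can be sampled with accuracy $\e$ at cost
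\[
e^{O(L^2)}\,\mathrm{poly}(M,d,1/\e),
\]
where $L$ is the normalized Lipschitz constant of the non-convex part, $M$ is a smoothness constant, and the degree of the polynomial is absolute. We also prove that no algorithm can improve the order $L^2$ of the exponent.

The proof has two parts. For a single particle, we connect two paths by sweeping a short transition layer along the time axis, and we control its cost by Girsanov's theorem. This gives a constant polynomial in $\beta$, which hypercontractivity improves to a uniform one. To pass to $N$ particles, we apply the Brenier map to one particle at a time and use the convexity of $F$. This gives a quadratic inequality for the log-Sobolev constant, whose small root is selected by continuity.

\paragraph{Related works.}
For path integrals, the closest result is due to Ye and Zhou \cite{YZ}. For a strongly convex potential plus a perturbation bounded by $M_1$, they obtain a rate independent of the mesh, namely $e^{-4\beta M_1}$. This rate vanishes in the ground state limit, and for $N$ particles $M_1$ is of order $N$. The preconditioner we use is standard in this field, see \cite{LLZ}. For chains of real spins with a fixed coupling, log-Sobolev inequalities uniform in the length go back to Zegarlinski \cite{Zeg}. Here the constant must also be uniform in the coupling and in the dimension of the spins.

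The uniform inequalities known for MFL particle systems \cite{Kook,Wang,CNZ,Mon} concern the case of a single replica. For $N$ bosons with pair interactions in a fixed dimension, the limit of the excitation spectrum is known \cite{Sei,GS,LNSS}. Our bound on the gap is less precise, but it is non-asymptotic, dimension-free, and valid for many-body interactions. Dimension-free log-Sobolev inequalities for ground states of perturbed operators are studied by Gross \cite{Gross}, and are used in \cite{Herman} to analyze \emph{quantum} algorithms.

Two recent papers continue the line of \cite{CCRW}. Bai, Chaintron, Ren and Wang \cite{BCRW} study mirror flows on path space over a finite horizon, and list an implementable algorithm and the dependence on the horizon among the open directions. Bai, Lauri\`ere, Ren and Wang \cite{BLRW} analyze a learning dynamics for potential ergodic games on the torus, which uses the optimal feedback of an ergodic control problem at each time. We know of no earlier algorithm for \eqref{eq:problem}, or for these ergodic games, with a proven cost polynomial in $d$.

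Several ingredients are borrowed. The sweeping argument is a continuous version of canonical paths \cite{JS}, combined with coupling by change of measure \cite{ATW}. The recursion on the length follows \cite{Cesi}, and the passage from hypercontractivity to entropy inequalities is the duality of \cite{CCE}. Transporting one coordinate at a time is an idea of Ascolani, Lavenant and Zanella \cite{ALZ}, who use triangular maps for log-concave measures. Convexity of $F$ is exploited particle by particle in \cite{CRW}.

\medskip
Section~\ref{sec:main} contains the assumptions and the statements. We prove the log-Sobolev inequality for one particle in Section~\ref{sec:one}, and for $N$ particles in Section~\ref{sec:N}. Section~\ref{sec:conv} deals with the approximation of $p^*$ and with the algorithm, and Section~\ref{sec:games} with games and the lower bound. Two technical lemmas are left to the Appendix.

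\paragraph{Notations.}
(i) $\cP_2$ is the set of probability measures on $\R^d$ with a finite second moment, $\cP_H:=\{p\in\cP_2:\sqrt p\in H^1\}$, and $\cW_1,\cW_2$ are the Wasserstein distances. We write $H(\nu|\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu$ and $I(\nu|\mu):=\int|\nabla\log\frac{d\nu}{d\mu}|^2d\nu$. A function $v$ is $a$-convex if $v-\frac a2|\cdot|^2$ is convex. The heat semigroup is $P_t:=e^{t\Delta/2}$. The letter $c$ denotes positive absolute constants.

\noindent(ii) For a probability measure $\mu$ on a Euclidean space, $\CLS(\mu)$ is the smallest constant such that
\[
\Ent_\mu(f^2)\le 2\CLS(\mu)\int|\nabla f|^2d\mu,\qquad\text{equivalently}\qquad H(\nu|\mu)\le\tfrac12\CLS(\mu)\,I(\nu|\mu).
\]
Gradients and distances refer to the Euclidean structure in use. We use freely the following facts \cite{BGL}. The constant tensorizes, is subadditive under convolution and is lower semicontinuous under weak convergence. It changes by a factor at most $e^{\operatorname{osc}\Phi}$ when $\mu$ is reweighted by $e^{-\Phi}$. It bounds the Poincar\'e constant, and it gives Talagrand's inequality $\cW_2^2(\nu,\mu)\le2\CLS(\mu)H(\nu|\mu)$.

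\noindent(iii) We also use the following theorem of Brigati and Pedrotti \cite[Theorem 1.4]{BP}. If $\mu\propto e^{-v-w}$, where $v$ is $a$-convex with $a>0$ and $w$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:BP}
\CLS(\mu)\le a^{-1}\exp\big(\Lambda^2/a+4\Lambda/\sqrt a\big).
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Free Energy with Fisher Information}

We take $\sigma^2=1/2$ and write $\fF:=\fF^\sigma$. We consider $F(p)=\int g\,dp+F_0(p)$ under the following assumption, where $L\ge0$ and $M\ge1$.

\begin{assum}\label{ass}
\begin{itemize}
\item[\rm(i)] The function $g$ is $C^2$, with $I_d\le\nabla^2g\le MI_d$ and $\nabla g(0)=0$.
\item[\rm(ii)] The function $G:\cP_2\times\R^d\to\R$ is $C^1$ in $x$, and
\[
|\nabla G(p,x)|\le L,\qquad|\nabla G(p,x)-\nabla G(q,y)|\le M\big(|x-y|+\cW_1(p,q)\big).
\]
\item[\rm(iii)] The function $F_0$ is convex with linear derivative $G$, that is,
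\[
F_0(q)-F_0(p)=\int_0^1\!\!\int G\big(tq+(1-t)p,x\big)(q-p)(dx)\,dt .
\]
\end{itemize}
\end{assum}

\begin{rem}
This is the setting of \cite{CCRW}, up to a translation and a choice of units. If $\sigma$ is arbitrary, $g$ is $\kappa$-convex and $G$ is $L_G$-Lipschitz in $x$, take $(2\sigma^2/\kappa)^{1/4}$ as the unit of length and $\sigma\sqrt{2\kappa}$ as the unit of energy. This gives
\[
L^2=\frac{L_G^2}{\sqrt2\,\sigma\kappa^{3/2}} .
\]
The basic example is $F_0(p)=\frac1m\sum_{j=1}^m\ell_j\big(\int\varphi_j\,dp\big)$, with convex losses $\ell_j$ and features $\varphi_j$. Then $L$ and $M$ are controlled by uniform bounds on $\ell_j'$, $\ell_j''$, $\nabla\varphi_j$ and $\nabla^2\varphi_j$, whatever $d$ and $m$ are.
\end{rem}

By convexity, $F_0(q)-F_0(p)\ge\int G(p,\cdot)\,d(q-p)$. Hence $G$ is monotone in the sense of Lasry and Lions \cite{LL}:
\begin{equation}\label{eq:mono}
\int\big(G(p,\cdot)-G(q,\cdot)\big)\,d(p-q)\ge0 .
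\end{equation}
For a confining potential $V$, let $p_V$ be the square of the normalized ground state of $-\frac12\Delta+V$. We call $p\in\cP_2$ an \emph{equilibrium} if $p=p_{g+G(p,\cdot)}$. Proposition~\ref{prop:eq} below shows that there is a unique equilibrium $p^*$, and that it is the unique minimizer of $\fF$ on $\cP_H$.

\subsection{Uniform Log-Sobolev Inequality}

Throughout the paper, $0<h\le1/4$, the number $n$ of replicas on a ring is even, and $\beta:=nh$. Let $\pi\propto e^{-S}$ with $S$ as in \eqref{eq:action}, and let $\pi_0$ be the law of one replica under $\pi$. We use two Euclidean norms on $(\R^{Nd})^n$:
\[
\|x\|^2:=h\sum_i|x_i|^2,\qquad\|x\|_Q^2:=x\cdot Qx:=\|x\|^2+\frac1h\sum_i|x_{i+1}-x_i|^2 .
\]
They are the discrete $L^2$ and $H^1$ norms of a loop of length $\beta$.

\begin{thm}\label{thm:lsi}
There is an absolute constant $c_0$ such that the following holds under Assumption~\ref{ass}, for all $d$, $n$ and $h$, with
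\[
A:=e^{c_0(1+L^2)},\qquad B:=11M^2A .
\]
\begin{itemize}
\item[\rm(i)] For the norm $\|\cdot\|$, we have $\CLS(\pi)\le A$ if $N=1$, and
\[
\CLS(\pi)\le\frac{2A}{1+\sqrt{1-4MA/N}}\le2A\qquad\text{if }N>4MA .
\]
\item[\rm(ii)] In both cases, $\CLS(\pi)\le B$ for the norm $\|\cdot\|_Q$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec:proofLSI}. We call $N$ \emph{admissible} if $N=1$ or $N>4MA$. From now on, $C$ denotes constants bounded by $(Me^{1+L^2})^c$. In particular they do not depend on $d$, $N$, $n$ or $h$.

Set $U_N(y):=NF(\mu_y)$, and let $\Psi_N$ be the positive normalized ground state of the Hamiltonian
\[
\cH_N:=-\tfrac12\Delta+U_N\qquad\text{on }L^2(\R^{Nd}).
\]
It is symmetric in the particles, so it is also the bosonic ground state. The next theorem is proved in Sections~\ref{sec:zero} and~\ref{sec:mf}.

\begin{thm}\label{thm:ground}
Let Assumption~\ref{ass} hold and let $N$ be admissible.
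\begin{itemize}
\item[\rm(i)] We have $\CLS(\Psi_N^2)\le B/2$, and the spectral gap of $\cH_N$ is at least $1/B$.
\item[\rm(ii)] If $\beta\ge2$, then $\cW_2^2(\pi_0,\Psi_N^2)\le CNd\,(h+1/\beta)$.
\item[\rm(iii)] We have $I\big(\Psi_N^2\,|\,(p^*)^{\otimes N}\big)\le4MBd$ and $\cW_2^2\big(\Psi_N^2,(p^*)^{\otimes N}\big)\le Cd$.
\end{itemize}
\end{thm}

\begin{rem}
For $1<N\le4MA$, the proofs give the same conclusions with $A$ replaced by $e^{c_0(1+NL^2)}$, since the non-convex part of $U_N$ is $L\sqrt N$-Lipschitz. Thus the log-Sobolev constants and the inverse gap are bounded for \emph{all} $N$ in terms of $L$ and $M$ only. In this intermediate range, however, our bound is doubly exponential in $L^2$.
\end{rem}

\subsection{Numerical Simulation}

Let $(\xi_j)_{j\ge0}$ be independent standard Gaussian vectors in $(\R^{Nd})^n$. Given a step $\eta>0$, set $X(0):=Q^{-1/2}\xi_0$ and
\begin{equation}\label{eq:algo}
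X(j+1):=X(j)-\eta\,Q^{-1}\nabla S\big(X(j)\big)+\sqrt{2\eta}\,Q^{-1/2}\xi_{j+1}.
\end{equation}
One step requires $n$ evaluations of $\nabla U_N$, each of which is an ordinary gradient of a network of width $N$. The matrix $Q$ is circulant in the index $i$, so its powers are applied by the fast Fourier transform. Let $\nu_j$ be the law of the replica $X_0(j)\in(\R^d)^N$.

\begin{thm}\label{thm:algo}
Let Assumption~\ref{ass} hold, let $N$ be admissible, $\beta\ge2$ and $\eta\le1/(36M^2B)$. Then for all $j\ge0$,
\begin{equation}\label{eq:error}
\frac1N\cW_2^2\big(\nu_j,(p^*)^{\otimes N}\big)\le Cd\Big(\frac1N+\frac1\beta+h+\frac\eta h+e^{-\eta j/B}\Big).
\end{equation}
The same bound holds without the term $1/N$ when $(p^*)^{\otimes N}$ is replaced by $\Psi_N^2$.

In particular, let $\e\in(0,1]$ and $\omega:=Cd/\e^2$. With $N$, $\beta$ and $1/h$ of order $\omega$, and $\eta$ of order $\omega^{-2}$, the law of each neuron is within $\cW_2$-distance $\e$ of $p^*$ after $O(B\omega^4\log\omega)$ evaluations of $\nabla U_N$.
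\end{thm}

The proof is in Section~\ref{sec:proofalgo}. We count operations in real arithmetic, and we have not optimized the degree of the polynomial. The dependence on $L$, on the other hand, has the right order even for linear $F$.

\begin{prop}\label{prop:lower}
There is an absolute constant $M_0$ with the following property. For every sufficiently large $L$, there are a dimension $d\le L^2$ and a family of functions $F(p)=\int V\,dp$ satisfying Assumption~\ref{ass} with constants $L$ and $M_0$, such that any randomized algorithm which queries $V$ and $\nabla V$, and returns $X$ with $\cW_2(\Law(X),p^*)\le1$ on every member of the family, makes at least $e^{cL^2}$ queries in the worst case.
\end{prop}

\subsection{Ergodic Mean Field Games}

Consider the game in which each player controls $dX_t=\alpha_tdt+dW_t$ and minimizes the long run average of $\frac12|\alpha_t|^2+g(X_t)+G(p,X_t)$. Its stationary system is
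\[
\tfrac12\Delta u-\tfrac12|\nabla u|^2+g+G(p,\cdot)=\lambda,\qquad p=e^{-2u}.
\]
This is the equation $p=p_{g+G(p,\cdot)}$, written for the wave function $e^{-u}$. Here $G$ need not be the derivative of a function $F_0$.

\begin{thm}\label{thm:game}
Let Assumption~\ref{ass}\,{\rm(i)--(ii)} and the monotonicity condition \eqref{eq:mono} hold. Then the equilibrium $p^*$ exists and is unique. For every $\e\in(0,1]$, an explicit algorithm returns $X$ with $\cW_2(\Law(X),p^*)\le\e$, using at most $C(d/\e)^c$ operations and evaluations of $\nabla g$ and $\nabla G(p,\cdot)$. The measures $p$ involved are empirical measures with at most $Cd/\e^2$ atoms.
\end{thm}

Theorem~\ref{thm:game} and Proposition~\ref{prop:lower} are proved in Section~\ref{sec:games}.

\section{Log-Sobolev Inequality for One Particle}\label{sec:one}

In this section we study open chains, and $n\ge1$ is arbitrary. We call \emph{chain} of length $\ell=nh$ a probability measure on $(\R^D)^n$ of the form
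\[
\mu(dx)\propto\exp\Big(-b_-(x_1)-\sum_{i<n}\frac{|x_{i+1}-x_i|^2}{2h}-h\sum_{i\le n}V_i(x_i)-b_+(x_n)\Big)dx .
\]
Here $b_\pm$ are convex and $V_i=g_i+G_i$, where $g_i$ is $1$-convex and $G_i$ is $L$-Lipschitz. All these functions have Lipschitz gradients, with constants that will not enter the estimates. The conditional law of consecutive sites, given the other sites, is again a chain. We use the norm $\|x\|^2=h\sum_i|x_i|^2$. Since $h\sum_iG_i(x_i)$ is $L\sqrt\ell$-Lipschitz for this norm, \eqref{eq:BP} gives
\begin{equation}\label{eq:crude}
\CLS(\mu)\le\exp\big(L^2\ell+4L\sqrt\ell\big).
\end{equation}
Our goal is to remove the dependence on $\ell$.

\begin{thm}\label{thm:chain}
Every chain satisfies $\CLS(\mu)\le e^{c(1+L^2)}$.
\end{thm}

\subsection{Representation by a Diffusion}

Let $\ell\ge8$. Set $t_i:=2+(i-1)h$ and $T:=t_n$. Define backward weights by $\psi_T:=e^{-b_+}$ and
\[
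\psi_s:=\begin{cases}
P_{t_{i+1}-s}\big(e^{-hV_{i+1}}\psi_{t_{i+1}}\big),&s\in[t_i,t_{i+1}),\\[2pt]
P_{2-s}\big(e^{|\cdot|^2/4-b_--hV_1}\psi_{t_1}\big),&s\in[0,2).
\end{cases}
\]
Define forward weights by $\varphi_{t_1}:=e^{-b_--hV_1}$, by $\varphi_s:=P_{s-t_i}\varphi_{t_i}$ for $s\in(t_i,t_{i+1})$, and by $\varphi_{t_{i+1}}:=e^{-hV_{i+1}}P_h\varphi_{t_i}$. Let $u_s:=-\log\psi_s$ and consider
\begin{equation}\label{eq:sde}
dX_s=-\nabla u_s(X_s)\,ds+dW_s,\qquad X_0=0 .
\end{equation}
By Lemma~\ref{lem:heat}, the drift is Lipschitz in space uniformly in $s$, so there is a unique strong solution. It is the Doob transform of Brownian motion by the weights $\psi$. Hence $(X_{t_1},\dots,X_{t_n})$ has law $\mu$, and $X_s$ has density proportional to $\varphi_s\psi_s$ for $s\in[2,T]$. The interval $[0,2]$ only serves to generate the first site from the Brownian motion.

\begin{lem}\label{lem:marg}
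\begin{itemize}
\item[\rm(i)] We have $u_s=v_s+w_s$, where $|\nabla w_s|\le2L$, the function $v_s$ is convex, and $v_s$ is $\frac12$-convex for $s\in[2,T-2]$.
\item[\rm(ii)] For $s\in[2,T]$, we have $\CLS(\Law(X_s))\le C_1:=2\exp(4L^2+8L)$.
\end{itemize}
\end{lem}

\begin{proof}
Say that a function has \emph{type} $a\ge0$ if it is the sum of an $a$-convex function and an $aL$-Lipschitz one. Types add up. The functions $b_\pm$ have type $0$, and $hV_i$ has type $h$. By Lemma~\ref{lem:heat}, the map $u\mapsto-\log P_te^{-u}$ turns type $a$ into type $a/(1+at)$. So after $j$ steps from either end of the chain, the type is $a_j$, where
\[
a_0=0,\qquad a_{j+1}=\frac{a_j+h}{1+h(a_j+h)} .
\]
During the next step it stays in $[a_{j+1},a_j+h]$. The sequence $(a_j)$ is nondecreasing and bounded by $1$. If $a_j\le\frac12$, then
\[
a_{j+1}\ge a_j+h-h(a_j+h)^2\ge a_j+\tfrac7{16}h .
\]
Therefore $a_j\ge\frac12$ as soon as $jh\ge2$.

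It follows that for $s\in[2,T]$, both $u_s$ and $-\log\varphi_s$ have a type in $[0,2]$. The type of $u_s$ is at least $\frac12$ if $s\le T-2$, and that of $-\log\varphi_s$ is at least $\frac12$ if $s\ge4$. Since $T\ge6$, their sum has a type in $[\frac12,4]$, and (ii) follows from \eqref{eq:BP}. This also proves (i) on $[2,T]$. Finally, $b_-+hV_1+u_{t_1}-|\cdot|^2/4$ is the sum of a convex function and a $2L$-Lipschitz one, so Lemma~\ref{lem:heat} gives (i) on $[0,2)$.
\end{proof}

\subsection{Polynomial Dependence on the Length}

\begin{prop}\label{prop:poly}
Every chain of length $\ell\ge8$ satisfies $\CLS(\mu)\le e^{c(1+L^2)}\ell^4$.
\end{prop}

\begin{proof}
Let $m:=\lfloor T\rfloor\le2\ell$. Set $s_r:=rT/m$ for $0\le r\le m$ and $s_{m+1}:=\infty$, so that $1\le s_{r+1}-s_r\le2$ for $r<m$. Consider the blocks of sites
\[
J_r:=\{i:\ s_r<t_i<s_{r+2}\},\qquad0\le r<m .
\]
Each block has length at most $5$, and each site lies in at most two blocks. Let $\Pi_r$ be the conditional expectation under $\mu$ given the sites outside $J_r$. Fix a Borel set $E$ with $0<\mu(E)\le\frac12$, and let $\chi_r:=|1_E-\Pi_r1_E|$. The main part of the proof shows that
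\begin{equation}\label{eq:cond}
\sum_{r<m}\|\chi_r\|^2_{L^2(\mu)}\ge\frac{e^{-R^2}}{200\,m}\,\mu(E),\qquad\text{where }R^2=c(1+L^2).
\end{equation}
Functions on $(\R^D)^n$ are evaluated on a path through its values at $t_1,\dots,t_n$.

\step{i} \emph{A drift of bounded energy that favours $E$.}
Let $(\mathcal F_s)$ be the filtration of $W$. The martingale $Z_s:=\PP(X\in E\,|\,\mathcal F_s)$ is continuous, with $dZ_s=\zeta_s\cdot dW_s$. It starts at $\mu(E)$ and ends in $\{0,1\}$. Let
\[
\tau:=\inf\{s:Z_s=\tfrac12\}\wedge T,\qquad\Gamma:=\{Z_\tau=\tfrac12\}\in\mathcal F_\tau .
\]
Outside $\Gamma$ we have $\tau=T$ and $Z_T=0$, so optional stopping gives $\PP(\Gamma)=2\mu(E)$. On $\Gamma$, let $\tau'$ be the first time $s\ge\tau$ at which $|Z_s-\frac12|=\frac14$ or $\int_\tau^s|\zeta|^2=1$. Outside $\Gamma$, let $\tau':=T$. Put $\xi:=Z_{\tau'}-Z_\tau$. Then
\[
\E\int_\tau^{\tau'}|\zeta|^2=\E\xi^2\le\tfrac1{16}\PP(\Gamma).
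\]
So the second stopping condition is met with probability at most $\frac1{16}\PP(\Gamma)$, and $\E\xi^2\ge\frac{15}{256}\PP(\Gamma)$. Define the probability $\QQ:=(1+2\xi)\PP$. Then
\begin{equation}\label{eq:gain}
\QQ(X\in E)-\mu(E)=2\E[\xi Z_{\tau'}]=2\E\xi^2\ge\tfrac1{10}\PP(\Gamma).
\end{equation}
The density $1+2\xi$ is the stochastic exponential of $\int\theta\cdot dW$, where $\theta:=(\zeta/Z)1_{(\tau,\tau']}$ satisfies $\int_0^T|\theta|^2\le16$. Hence $\tilde W:=W-\int_0^\cdot\theta\,ds$ is a Brownian motion under $\QQ$.

\step{ii} \emph{Synchronous coupling.}
Let $\bar X$ solve \eqref{eq:sde} with $\tilde W$ in place of $W$. Then $\QQ(\bar X\in E)=\mu(E)$, and $\bar X=X$ on $[0,\tau]$. By Lemma~\ref{lem:marg},
\[
\frac d{ds}|\bar X_s-X_s|\le-\tfrac12\,1_{[2,T-2]}(s)\,|\bar X_s-X_s|+4L+|\theta_s| .
\]
Therefore, for all $s\le T$,
\begin{equation}\label{eq:close}
|\bar X_s-X_s|\le e^2\int_0^se^{-(s-t)/2}(4L+|\theta_t|)\,dt\le e^2(8L+4).
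\end{equation}

\step{iii} \emph{Sweeping from $X$ to $\bar X$.}
Set $Y^0:=X$ and $Y^m:=\bar X$. For $0<r<m$, let $Y^r$ be equal to $\bar X$ on $[0,s_r]$ and to $X$ on $[s_{r+1},T]$. In between, let $Y^r:=X+z$, where $z$ solves the ordinary differential equation
\[
\dot z_s=-\big(\nabla v_s(X_s+z_s)-\nabla v_s(X_s)\big)-\frac{z_s}{s_{r+1}-s},\qquad z_{s_r}=\bar X_{s_r}-X_{s_r}.
\]
As $v_s$ is convex, $|z_s|/(s_{r+1}-s)$ is nonincreasing, so it is at most $|z_{s_r}|$. In particular $Y^r$ is continuous. It is adapted and solves
\[
dY^r_s=\big(-\nabla u_s(Y_s^r)+\theta^r_s\big)ds+d\tilde W_s .
\]
Here $\theta^r=0$ before $s_r$, $\theta^r=\theta$ after $s_{r+1}$, and in between
\[
\theta^r_s=\theta_s+\nabla w_s(Y^r_s)-\nabla w_s(X_s)-\frac{z_s}{s_{r+1}-s}.
\]
The same equation holds for $Y^0$ and $Y^m$, with $\theta^0=\theta$ and $\theta^m=0$. By \eqref{eq:close}, we have $\int_0^T|\theta^r|^2\le R^2:=c(1+L^2)$. Moreover $\theta^r$ vanishes before $\tau$, because $z=0$ when $\tau\ge s_r$.

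By Girsanov's theorem, there is a probability $\QQ^r$, equal to $\QQ$ and $\PP$ on $\mathcal F_\tau$, under which $Y^r$ has the law of the solution to \eqref{eq:sde}, and such that
\[
\E^{\QQ^r}\big[(d\QQ/d\QQ^r)^2\,\big|\,\mathcal F_\tau\big]\le e^{R^2}.
\]
The Cauchy--Schwarz inequality then gives, for every Borel function $\chi\ge0$ and $0\le r\le m$,
\begin{equation}\label{eq:girs}
\E^\QQ\big[1_\Gamma\,\chi(Y^r)\big]\le\big(e^{R^2}\PP(\Gamma)\big)^{1/2}\|\chi\|_{L^2(\mu)} .
\end{equation}
The paths $Y^r$ and $Y^{r+1}$ agree at all sites outside $J_r$, and they agree everywhere outside the event $\Gamma$. Hence
\[
|1_E(Y^r)-1_E(Y^{r+1})|\le1_\Gamma\big(\chi_r(Y^r)+\chi_r(Y^{r+1})\big).
\]
Summing over $r$ and using \eqref{eq:gain} and \eqref{eq:girs}, we get
\[
\tfrac1{10}\PP(\Gamma)\le2\big(e^{R^2}\PP(\Gamma)\big)^{1/2}\sum_{r<m}\|\chi_r\|_{L^2(\mu)} .
\]
This implies \eqref{eq:cond}, by the Cauchy--Schwarz inequality and $\PP(\Gamma)=2\mu(E)$.

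\step{iv} \emph{Poincar\'e inequality.}
The Markov kernel $\Pi:=\frac1m\sum_r\Pi_r$ is reversible for $\mu$. By \eqref{eq:cond},
\[
k:=\inf_{0<\mu(E)<1}\frac{\langle1_E,(1-\Pi)1_E\rangle_\mu}{\mu(E)\mu(E^c)}\ge\frac{e^{-R^2}}{200\,m^2}.
\]
By Cheeger's inequality for reversible kernels \cite[Theorem 2.1]{LS}, the spectral gap of $\Pi$ is at least $k^2/8$. Applying \eqref{eq:crude} to the conditional law of each block, we obtain
\[
\Var_\mu(f)\le\frac8{k^2m}\sum_r\|f-\Pi_rf\|^2_{L^2(\mu)}\le e^{c(1+L^2)}\ell^3\int\|\nabla f\|^2d\mu .
\]

\step{v} \emph{Log-Sobolev inequality.}
Write $\mu\propto e^{-\Phi}\gamma$, where the probability $\gamma$ has a $1$-convex potential and $\Phi:=h\sum_iG_i(x_i)$ is $\Lambda$-Lipschitz, with $\Lambda^2=L^2\ell$. The Herbst and Talagrand inequalities for $\gamma$ give
\begin{align*}
H(\nu|\mu)&=H(\nu|\gamma)+\int\Phi\,d\nu+\log\int e^{-\Phi}d\gamma
\le H(\nu|\gamma)+\Lambda\sqrt{2H(\nu|\gamma)}+\frac{\Lambda^2}2\\
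&\le2H(\nu|\gamma)+\Lambda^2\le I(\nu|\gamma)+\Lambda^2\le2I(\nu|\mu)+3\Lambda^2 .
\end{align*}
By Rothaus' lemma \cite[Proposition 5.1.3]{BGL}, this defective inequality yields $\CLS(\mu)\le4+(1+\frac32\Lambda^2)C_P$, where $C_P$ is the Poincar\'e constant of $\mu$. We conclude by Step (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

We first factorize the entropy over two overlapping blocks.

\begin{lem}\label{lem:two}
Let $\mu$ be a chain of length at least $8$, let $a<b$ be two sites, and let $\rho:=e^{-(b-a)h/(2C_1)}$. Then for every bounded positive function $f$,
\[
(1-\rho)\Ent_\mu f\le\E\,\Ent(f\,|\,x_{\le a})+\E\,\Ent(f\,|\,x_{\ge b}).
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth and bounded between two positive constants. For $s\in[t_a,t_b]$, set
\[
\chi_s(x):=\E[\chi(X_{t_b})\,|\,X_s=x],\qquad q(s):=1+\rho\,e^{(t_b-s)/C_1}.
\]
The process $\chi_s(X_s)$ is a bounded martingale with bracket $\int|\nabla\chi_s(X_s)|^2ds$. By It\^o's formula, with expectations taken under $\Law(X_s)$,
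\[
\frac d{ds}\log\|\chi_s\|_{q(s)}=\frac1{\E\chi_s^q}\Big(\frac{q'}{q^2}\Ent(\chi_s^q)+\frac{q-1}2\,\E\big[\chi_s^{q-2}|\nabla\chi_s|^2\big]\Big).
\]
This is nonnegative by Lemma~\ref{lem:marg}\,(ii), because $q'=-(q-1)/C_1$. Thus $\|\chi_{t_a}\|_{1+1/\rho}\le\|\chi\|_{1+\rho}$, and this extends to all $\chi\ge0$ by density. By the Markov property and the inequalities of H\"older and Jensen, for nonnegative functions $\chi_\pm$,
\[
\E\big[\chi_-(x_{\le a})\,\chi_+(x_{\ge b})\big]=\E\big[\E[\chi_-|x_a]\,\E[\chi_+|x_b]\big]\le\|\chi_-\|_{1+\rho}\|\chi_+\|_{1+\rho}.
\]
Now let $\E f=1$, $f_-:=\E[f|x_{\le a}]$ and $f_+:=\E[f|x_{\ge b}]$. The choice $\chi_\pm=f_\pm^{1/(1+\rho)}$ gives $\E[\chi_-\chi_+]\le1$. By the variational formula for the entropy,
\[
\Ent f_-+\Ent f_+=(1+\rho)\,\E[f\log(\chi_-\chi_+)]\le(1+\rho)\Ent f .
\]
It remains to use $\E\Ent(f|x_{\le a})=\Ent f-\Ent f_-$ and the same identity for $f_+$.
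\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\mathcal A(\ell)$ be the supremum of $\CLS$ over chains of length at most $\ell$. Take $\ell\ge16$ and a chain with $3\ell/4<nh\le\ell$. Set $r:=\lfloor\sqrt\ell/4\rfloor\ge\sqrt\ell/8$, and consider the sites
\[
i_j:=\lceil\ell/(4h)\rceil+j\lceil\sqrt\ell/h\rceil,\qquad0\le j\le r .
\]
They satisfy $\ell/4\le i_jh\le3\ell/4$. Apply Lemma~\ref{lem:two} with $(a,b)=(i_{j-1},i_j)$. Both conditional laws are chains of length at most $3\ell/4$. The two blocks $\{i>i_{j-1}\}$ and $\{i<i_j\}$ overlap on sets that are disjoint for different $j$. Averaging over $1\le j\le r$, and using $(1-e^{-t})^{-1}\le1+1/t$, we find
\[
\mathcal A(\ell)\le\Big(1+\frac8{\sqrt\ell}\Big)\Big(1+\frac{2C_1}{\sqrt\ell}\Big)\mathcal A(3\ell/4).
\]
Along the sequence $\ell_k=16C_1^2(4/3)^k$, the product of these factors is bounded by an absolute constant. Hence $\sup_\ell\mathcal A(\ell)\le c\,\mathcal A(16C_1^2)$. By Proposition~\ref{prop:poly} and \eqref{eq:crude}, this is at most $e^{c(1+L^2)}$.
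\end{proof}

\begin{cor}\label{cor:ring}
There is an absolute constant $c_0$ such that, for $n$ even and $V_i$ as above, the measure proportional to
\[
\exp\Big(-\sum_{i\in\mathbb Z/n\mathbb Z}\Big(\frac{|x_{i+1}-x_i|^2}{2h}+hV_i(x_i)\Big)\Big)dx
\]
satisfies $\CLS\le A=e^{c_0(1+L^2)}$ for the norm $\|\cdot\|$.
\end{cor}

\begin{proof}
Fold the ring by setting $y_i:=(x_i,x_{n+1-i})$ for $1\le i\le n/2$. This is an isometry, and $y$ is a chain in $\R^{2D}$ with $\sqrt2L$ in place of $L$. The two springs at the folds are the convex functions $b_\pm$.
\end{proof}

\section{From One Particle to $N$ Particles}\label{sec:N}

\subsection{Transporting One Particle at a Time}

In this subsection, $x=(x^1,\dots,x^N)$ belongs to a product of Euclidean spaces, and $x^{-k}$ denotes the coordinates other than $x^k$.

\begin{prop}\label{prop:transfer}
Let $\pi\propto e^{-S}$, where $S$ is $C^1$ and $C_*:=\CLS(\pi)<\infty$. Assume that every conditional law $\pi_k$ of $x^k$ given $x^{-k}$ satisfies $\CLS(\pi_k)\le A$. Assume also that for some $\delta\ge0$ and all $x,y$,
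\begin{equation}\label{eq:sub}
\sum_{k=1}^N\big(S(y^k,x^{-k})-S(x)\big)\le S(y)-S(x)+\frac\delta2\|y-x\|^2 .
\end{equation}
Then $C_*(1-\delta C_*)\le A$.
\end{prop}

\begin{proof}
Let $\nu=f\pi$ be a probability measure, where $f$ is smooth and positive, and constant outside a compact set. Such measures suffice to determine $C_*$. Let $\nu_k$ be the conditional density of $x^k$ given $x^{-k}$ under $\nu$.

Let $\mathsf T=(\mathsf T^1,\dots,\mathsf T^N)$ be the Brenier map from $\nu$ to $\pi$. Both densities are positive and $C^1$ on the whole space, so $\mathsf T$ is a $C^1$ diffeomorphism by Caffarelli's regularity theory, see \cite{CEF}. Its Jacobian matrix is symmetric positive definite, and $\nu=(\pi\circ\mathsf T)\det\nabla\mathsf T$. By Fischer's inequality, the determinant of a positive definite matrix is at most the product of those of its diagonal blocks:
\[
\det\nabla\mathsf T\le\prod_k\det\nabla_k\mathsf T^k .
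\]
For fixed $x^{-k}$, the map $x^k\mapsto\mathsf T^k(x)$ is strictly monotone, hence injective. So by a change of variables, the function
\[
R_k(x):=\frac{\pi_k(\mathsf T^k(x)\,|\,x^{-k})\,\det\nabla_k\mathsf T^k(x)}{\nu_k(x^k\,|\,x^{-k})}
\]
satisfies $\int R_k\,d\nu\le1$. Using \eqref{eq:sub} with $y=\mathsf T(x)$, we have at every point $x$
\begin{align*}
\sum_k\Big(\log\frac{\nu_k}{\pi_k}+\log R_k\Big)
&=\sum_k\Big(S(x)-S(\mathsf T^k(x),x^{-k})+\log\det\nabla_k\mathsf T^k(x)\Big)\\
&\ge S(x)-S(\mathsf T(x))+\log\det\nabla\mathsf T(x)-\frac\delta2\|\mathsf T(x)-x\|^2\\
&=\log f(x)-\frac\delta2\|\mathsf T(x)-x\|^2 .
\end{align*}
Bound $\log R_k$ by $R_k-1$ and integrate against $\nu$. This gives
\[
H(\nu|\pi)\le\sum_k\int H(\nu_k|\pi_k)\,d\nu+\frac\delta2\cW_2^2(\nu,\pi)\le\frac A2I(\nu|\pi)+\delta C_*H(\nu|\pi),
\]
by the conditional log-Sobolev inequalities and Talagrand's inequality for $\pi$. If $\delta C_*<1$, it follows that $C_*\le A/(1-\delta C_*)$. If $\delta C_*\ge1$, there is nothing to prove.
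\end{proof}

\subsection{Proof of Theorem \ref{thm:lsi}}\label{sec:proofLSI}

Let $U^0(y):=NF_0(\mu_y)$ for $y\in(\R^d)^N$. By Assumption~\ref{ass}, $\nabla_kU^0(y)=\nabla G(\mu_y,y^k)$. Thus $U^0$ is $L$-Lipschitz in each particle and $\nabla U^0$ is $2M$-Lipschitz. In particular, almost everywhere,
\begin{equation}\label{eq:hess}
(1-2M)I\le\nabla^2U_N\le3MI .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
For $N=1$, assertion (i) is Corollary~\ref{cor:ring}. In Steps (i) and (ii) we assume $N>4MA$.

\step{i} \emph{Convexity.}
Let $y,z\in(\R^d)^N$. The measures $\mu_y+\frac tN(\delta_{z^k}-\delta_{y^k})$, $t\in[0,1]$, are within $\cW_1$-distance $t|z^k-y^k|/N$ of $\mu_y$. Hence
\[
U^0(z^k,y^{-k})-U^0(y)\le G(\mu_y,z^k)-G(\mu_y,y^k)+\frac M{2N}|z^k-y^k|^2 .
\]
Sum over $k$ and use $\int G(\mu_y,\cdot)\,d(\mu_z-\mu_y)\le F_0(\mu_z)-F_0(\mu_y)$. We get
\begin{equation}\label{eq:subU}
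\sum_k\big(U^0(z^k,y^{-k})-U^0(y)\big)\le U^0(z)-U^0(y)+\frac M{2N}|z-y|^2 .
\end{equation}

\step{ii} \emph{Continuity argument.}
For $R>0$, let $\phi_R:(\R^d)^N\to(\R^d)^N$ apply the bounded, smooth, $1$-Lipschitz map $y^k\mapsto Ry^k/\sqrt{R^2+|y^k|^2}$ to each particle. For $\vartheta\in[0,1]$, let $\pi^\vartheta$ be the Gibbs measure obtained by replacing $U^0$ with $\vartheta\,U^0\circ\phi_R$ in $S$, and let $C(\vartheta):=\CLS(\pi^\vartheta)$. Then $C(0)\le1$. Since $U^0\circ\phi_R$ is bounded, the function $C(\cdot)$ is finite and continuous.

We apply Proposition~\ref{prop:transfer}, where $x^k=(x^k_i)_i$ is the whole loop of the $k$-th particle. Given the other loops, its law is of the form treated in Corollary~\ref{cor:ring}. The springs and the terms in $g$ are sums over particles, so they satisfy \eqref{eq:sub} with equality and $\delta=0$. By \eqref{eq:subU} at the points $\phi_R(x_i)$ and $\phi_R(y_i)$, the interaction satisfies \eqref{eq:sub} with $\delta=M/N$. Therefore
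\[
\delta\,C(\vartheta)^2-C(\vartheta)+A\ge0\qquad\text{for all }\vartheta\in[0,1].
\]
Since $4\delta A<1$, this polynomial has two distinct roots, and $C(\vartheta)$ never lies strictly between them. The smaller root is $2A/(1+\sqrt{1-4\delta A})\ge A\ge C(0)$. By continuity, $C(1)$ is at most this root. As $R\to\infty$, the measure $\pi^1$ converges weakly to $\pi$, which proves assertion (i).

\step{iii} \emph{Change of norm.}
By \eqref{eq:hess}, the function $S-\frac12\|\cdot\|_Q^2+M\|\cdot\|^2$ is convex. Lemma~\ref{lem:norm} with $t=2M$ bounds the constant for $\|\cdot\|_Q$ by $1+2M+8M^2A\le B$.
\end{proof}

\section{Convergence towards the Minimizer}\label{sec:conv}

In this section $N$ is admissible. We write $U:=U_N$, $D:=Nd$ and $\Lambda:=L\sqrt N$, and we subtract a constant so that $U(0)=0$. Then
\begin{equation}\label{eq:coer}
y\cdot\nabla U(y)\ge|y|^2-\Lambda|y|\ge-\Lambda^2/4,\qquad U(y)\ge|y|^2/4-\Lambda^2 .
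\end{equation}
The operator $\cH_N$ has discrete spectrum $E_0<E_1\le\cdots$, with real orthonormal eigenfunctions $\Psi_N=\psi_0,\psi_1,\dots$, see \cite{RS}. We denote the thermal density by
\[
\rho_\beta:=\sum_j\mathsf w_j\psi_j^2,\qquad\mathsf w_j:=\frac{e^{-\beta(E_j-E_0)}}{\cZ(\beta)},\qquad\cZ(\beta):=\sum_je^{-\beta(E_j-E_0)} .
\]

\subsection{Continuum and Zero Temperature Limits}\label{sec:zero}

\begin{lem}\label{lem:trotter}
For fixed $\beta$, the measure $\pi_0$ converges to $\rho_\beta$ in total variation as $h\to0$. Moreover $\cW_2^2(\pi_0,\rho_\beta)\le CDh$.
\end{lem}

\begin{proof}
Let $\mathbb L$ be the Brownian loop measure of period $\beta$. It is the integral over $y\in\R^D$ of $(2\pi\beta)^{-D/2}$ times the law of the Brownian bridge from $y$ to $y$, and it is invariant under time shifts. For $r\in\mathbb N\cup\{\infty\}$, let $\PP^r:=e^{-\cU_r}\mathbb L/z_r$, where $z_r$ is the normalizing constant and
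\[
\cU_r:=\frac hr\sum_{j=0}^{nr-1}U(X_{jh/r}),\qquad\cU_\infty:=\int_0^\beta U(X_s)\,ds .
\]
For finite $r$, the values on the grid form a ring of mesh $h/r$, and they are joined by Brownian bridges. Under $\PP^\infty$, the law of $X_0$ is $\rho_\beta$ by the Feynman--Kac formula.

Since $\cU_r$ is an average of time shifts of $\cU_1$, Jensen's inequality gives $z_r\le z_1$. Hence
\[
H(\PP^1|\PP^r)=\E^1[\cU_r-\cU_1]+\log(z_r/z_1)\le\E^1[\cU_r-\cU_1].
\]
Integration by parts gives $\int x\cdot\nabla S\,d\pi=nD$. Together with \eqref{eq:coer} and cyclic symmetry, this yields
\[
\E^1|X_h-X_0|^2\le hD+h^2\Lambda^2/4\le CDh .
\]
Let $s=(i+t)h$ with $t\in[0,1]$. Given the grid values, $X_s$ is Gaussian with mean $(1-t)X_{ih}+tX_{(i+1)h}$ and covariance $t(1-t)hI$. By \eqref{eq:hess} and cyclic symmetry,
\[
\E^1U(X_s)\le\E^1U(X_0)+\frac{3M}8\big(\E^1|X_h-X_0|^2+hD\big).
\]
It follows that $H(\PP^1|\PP^r)\le C\beta Dh$ for every $r\le\infty$. The case $r=\infty$ proves the convergence in total variation.

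For finite $r$, we apply Talagrand's inequality to the ring of mesh $h/r$, using Theorem~\ref{thm:lsi}\,(i). If $\pi_0^r$ is the law of one of its replicas, we obtain
\[
\frac hr\sum_{j=0}^{nr-1}\cW_2^2\big(\Law_{\PP^1}(X_{jh/r}),\pi_0^r\big)\le4A\,H(\PP^1|\PP^r)\le C\beta Dh .
\]
Also $\cW_2^2(\Law_{\PP^1}(X_s),\pi_0)\le\E^1|X_h-X_0|^2+hD\le CDh$ for every $s$. Thus $\cW_2^2(\pi_0,\pi_0^r)\le CDh$, and we let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}\,{\rm(i)--(ii)}]
\step{i} We have
\[
\big||x_{l+1}|^2-|x_l|^2\big|\le\frac1h|x_{l+1}-x_l|^2+\frac h2\big(|x_l|^2+|x_{l+1}|^2\big).
\]
Summing along the two arcs from $0$ to $i$ gives $2(|x_0|^2-|x_i|^2)\le\|x\|_Q^2$. Since $\min_i|x_i|^2\le\|x\|_Q^2/\beta$, we get
\begin{equation}\label{eq:eval}
|x_0|^2\le\big(\tfrac12+\tfrac1\beta\big)\|x\|_Q^2 .
\end{equation}
By Theorem~\ref{thm:lsi}\,(ii), $\CLS(\pi_0)\le(\frac12+\frac1\beta)B$. Let $h\to0$ and then $\beta\to\infty$. As $\rho_\beta\to\Psi_N^2$ in $L^1$, we obtain $\CLS(\Psi_N^2)\le B/2$.

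For $\psi$ in the form domain of $\cH_N$, the ground state representation reads
\begin{equation}\label{eq:gsr}
\langle\psi,(\cH_N-E_0)\psi\rangle=\frac12\int|\nabla(\psi/\Psi_N)|^2\,\Psi_N^2 .
\end{equation}
So the Poincar\'e inequality gives $E_1-E_0\ge1/B$. The log-Sobolev and Talagrand inequalities give, when $\|\psi\|_{L^2}=1$,
\begin{equation}\label{eq:stab}
\cW_2^2(\psi^2,\Psi_N^2)\le2B^2\,\langle\psi,(\cH_N-E_0)\psi\rangle .
\end{equation}

\step{ii} Let $\beta\ge2$. By convexity of $\cW_2^2$, \eqref{eq:stab} and Jensen's inequality,
\[
\cW_2^2(\rho_\beta,\Psi_N^2)\le2B^2\sum_j\mathsf w_j(E_j-E_0)\le\frac{4B^2}\beta\log\frac{\cZ(\beta/2)}{\cZ(\beta)}\le\frac{4B^2}\beta\log\cZ(1).
\]
The argument giving $z_\infty\le z_1$, applied to a loop of period $1$ with a single grid point, shows that
\[
\operatorname{Tr}e^{-\cH_N}\le(2\pi)^{-D/2}\int e^{-U}\le2^{D/2}e^{\Lambda^2},
\]
where we used \eqref{eq:coer}. The trial function $\pi^{-D/4}e^{-|y|^2/2}$ gives $E_0\le(1+3M)D/4$. Thus $\log\cZ(1)\le CD$, and we conclude by Lemma~\ref{lem:trotter}.
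\end{proof}

\subsection{Mean Field Limit}\label{sec:mf}

Let $\mathcal V$ be the set of potentials $V=g+w$ with $|\nabla w|\le L$ and $\nabla w$ $M$-Lipschitz. For $V\in\mathcal V$, set
\[
\cE_V(q):=\int V\,dq+\frac12\int|\nabla\sqrt q|^2 .
\]
The linear function $F_0(p)=\int w\,dp$ satisfies Assumption~\ref{ass}, so the previous results apply to it with $N=1$. Thus, with $\gamma:=1/(2B^2)$, we have for all $q\in\cP_H$
\begin{equation}\label{eq:strong}
\cE_V(q)-\cE_V(p_V)\ge\gamma\,\cW_2^2(q,p_V),\qquad\CLS(p_V)\le\frac B2,\qquad\Var(p_V)\le\frac{Bd}2 .
\end{equation}
Here $\Var(q)$ is the trace of the covariance matrix of $q$.

\begin{prop}\label{prop:eq}
Under Assumption~\ref{ass}\,{\rm(i)--(ii)} and \eqref{eq:mono}, there is a unique equilibrium $p^*$. Under Assumption~\ref{ass}\,{\rm(iii)}, it is the unique minimizer of $\fF$ on $\cP_H$.
\end{prop}

\begin{proof}
Adding two instances of \eqref{eq:strong}, we get for $V,V'\in\mathcal V$
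\begin{equation}\label{eq:twoV}
2\gamma\,\cW_2^2(p_V,p_{V'})\le\int(V-V')\,d(p_{V'}-p_V)\le\|\nabla(V-V')\|_\infty\,\cW_2(p_V,p_{V'}).
\end{equation}
So the map $p\mapsto p_{g+G(p,\cdot)}$ is $\cW_1$-Lipschitz, with values in the convex and $\cW_1$-compact set $\{p:\cW_2(p,p_g)\le L/\gamma\}$. Schauder's theorem provides an equilibrium. It is unique by \eqref{eq:mono} and the first inequality in \eqref{eq:twoV}.

Set $V^*:=g+G(p^*,\cdot)$. If $F_0$ is convex with derivative $G$, then $\fF(q)-\fF(p^*)\ge\cE_{V^*}(q)-\cE_{V^*}(p^*)\ge\gamma\cW_2^2(q,p^*)$.
\end{proof}

The next estimate is a standard exchange argument, see e.g.\ \cite{CNZ}.

\begin{lem}\label{lem:emp}
Under Assumption~\ref{ass}\,{\rm(ii)}, the empirical measure $\hat q$ of $K$ independent samples from $q\in\cP_2$ satisfies
\[
\E\int G(\hat q,\cdot)\,d(\hat q-q)\le\frac MK\Var(q).
\]
\end{lem}

\begin{proof}
Let $Y$ be the first sample, let $Y'$ be a new independent one, and let $\hat q'$ be obtained from $\hat q$ by replacing $Y$ with $Y'$. The left-hand side equals $\E[G(\hat q,Y)-G(\hat q,Y')]$. Exchanging $Y$ and $Y'$, it also equals
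\[
\tfrac12\E\big[G(\hat q,Y)-G(\hat q,Y')-G(\hat q',Y)+G(\hat q',Y')\big]\le\frac M{2K}\E|Y-Y'|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}\,{\rm(iii)}]
Let $\cH^*:=\sum_k\big(-\frac12\Delta_k+V^*(y^k)-\cE_{V^*}(p^*)\big)$. Its ground state is $\Psi^*:=(\sqrt{p^*})^{\otimes N}$, with eigenvalue $0$. Up to an additive constant, $\cH_N=\cH^*+N\mathfrak B(\mu_y)$, where
\[
\mathfrak B(\mu):=F_0(\mu)-F_0(p^*)-\int G(p^*,\cdot)\,d(\mu-p^*)\ge0 .
\]
Let $\hat q$ be the empirical measure of $N$ independent samples from $p^*$. By \eqref{eq:gsr} for $\cH^*$, the minimality of $\Psi_N$ and the convexity of $F_0$,
\begin{align*}
\tfrac18I\big(\Psi_N^2\,|\,(p^*)^{\otimes N}\big)=\langle\Psi_N,\cH^*\Psi_N\rangle
&\le\langle\Psi^*,(\cH^*+N\mathfrak B)\Psi^*\rangle\\
&=N\,\E[F_0(\hat q)-F_0(p^*)]\le N\,\E\int G(\hat q,\cdot)\,d(\hat q-p^*).
\end{align*}
By Lemma~\ref{lem:emp} and \eqref{eq:strong}, this is at most $MBd/2$. The bound on $\cW_2$ follows, since $\CLS((p^*)^{\otimes N})\le B/2$.
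\end{proof}

\subsection{Proof of Theorem \ref{thm:algo}}\label{sec:proofalgo}

We use the following theorem of Vempala and Wibisono \cite[Theorem 1]{VW}. Let $\pi\propto e^{-S}$ on $\R^m$, with $\CLS(\pi)\le B$ and $\nabla S$ $K$-Lipschitz. If $\eta\le1/(4K^2B)$, then the law $\lambda_j$ of the $j$-th iterate of the unadjusted Langevin algorithm satisfies
\[
H(\lambda_j|\pi)\le e^{-\eta j/B}H(\lambda_0|\pi)+8\eta\,mK^2B .
\]

\begin{proof}[Proof of Theorem \ref{thm:algo}]
In the variable $Q^{1/2}x$, the recursion \eqref{eq:algo} is the unadjusted Langevin algorithm in dimension $m=nD$. The log-Sobolev constant is at most $B$ by Theorem~\ref{thm:lsi}\,(ii). We may take $K=3M$, by \eqref{eq:hess} and $\|\cdot\|\le\|\cdot\|_Q$.

The initial law is $\lambda_0=\mathcal N(0,Q^{-1})$, and
\[
\log\frac{d\lambda_0}{d\pi}=h\sum_i\Big(U(x_i)-\frac{|x_i|^2}2\Big)+\text{constant}.
\]
By \eqref{eq:eval}, $\int|x_i|^2d\lambda_0\le D$. Since $Q\ge hI$, the log-Sobolev inequality gives
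\[
H(\lambda_0|\pi)\le\frac B2\,h\sum_i\int|\nabla U(x_i)-x_i|^2\,d\lambda_0\le C\beta D .
\]
Therefore $H(\lambda_j|\pi)\le C\beta D\,(e^{-\eta j/B}+\eta/h)$. Both $\lambda_j$ and $\pi$ are invariant under cyclic shifts of the replicas. So Talagrand's inequality for the norm $\|\cdot\|$ yields
\[
\beta\,\cW_2^2(\nu_j,\pi_0)\le4A\,H(\lambda_j|\pi).
\]
The two error bounds now follow from Theorem~\ref{thm:ground}\,(ii)--(iii) and the triangle inequality.

The neurons are exchangeable under $\nu_j$, so the left-hand side of \eqref{eq:error} bounds the squared distance between the law of one neuron and $p^*$. With the stated parameters, $n$ is of order $\omega^2$, and it suffices to take $j$ of order $B\omega^2\log\omega$. The number of evaluations of $\nabla U_N$ is $nj$.
\end{proof}

\section{Monotone Games and Lower Bound}\label{sec:games}

\subsection{Proof of Theorem \ref{thm:game}}

The algorithm is fictitious play on the potentials. Fix integers $J,K\ge1$ and $\delta\in(0,1]$, and set $V_0:=g$. At round $j=1,\dots,J$, let $p_j:=p_{V_{j-1}}$. Run \eqref{eq:algo} independently $K$ times, with one particle and the potential $V_{j-1}$. By Theorem~\ref{thm:algo} for $N=1$, at a cost $C(d/\delta)^c$ per run, this produces $K$ samples from a law $\tilde p_j$ with $\cW_2(\tilde p_j,p_j)\le\delta$. Let $\hat p_j$ be their empirical measure, and set
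\[
f_j:=g+G(\hat p_j,\cdot),\qquad V_j:=\frac1j\sum_{l\le j}f_l\in\mathcal V .
\]
The output $X$ is the first sample of a uniformly chosen round.

\begin{proof}[Proof of Theorem \ref{thm:game}]
Existence and uniqueness were proved in Proposition~\ref{prop:eq}.

\step{i} We first bound the regret, as for the follow-the-leader strategy with strongly convex losses \cite{HAK}. Let $\lambda_j:=\min\cE_{V_j}$. We have $jV_j=jV_{j-1}+(f_j-V_{j-1})$, and $f_j-V_{j-1}$ is $2L$-Lipschitz. By \eqref{eq:strong}, for $q\in\cP_H$ and $\mathsf d:=\cW_2(q,p_j)$,
\begin{align*}
j\,\cE_{V_j}(q)&\ge j\lambda_{j-1}+j\gamma\mathsf d^2+\int(f_j-V_{j-1})\,dp_j-2L\mathsf d\\
&\ge(j-1)\lambda_{j-1}+\cE_{f_j}(p_j)-\frac{L^2}{\gamma j}.
\end{align*}
Minimize over $q$ and sum over $j$. Since $J\lambda_J\le\sum_j\cE_{f_j}(p^*)$, we obtain
\begin{equation}\label{eq:regret}
\sum_{j=1}^J\big(\cE_{f_j}(p_j)-\cE_{f_j}(p^*)\big)\le\frac{L^2}\gamma(1+\log J).
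\end{equation}

\step{ii} Let $w_j:=G(\hat p_j,\cdot)-G(p^*,\cdot)$. By \eqref{eq:strong} for $V^*$, and then by \eqref{eq:mono},
\[
\cE_{f_j}(p_j)-\cE_{f_j}(p^*)\ge\gamma\cW_2^2(p_j,p^*)+\int w_j\,d(p_j-p^*)\ge\gamma\cW_2^2(p_j,p^*)+\int w_j\,d(p_j-\hat p_j).
\]
We have $\int w_j\,d(p_j-\tilde p_j)\ge-2L\delta$. Conditionally on the previous rounds, Lemma~\ref{lem:emp} gives
\[
\E\int w_j\,d(\tilde p_j-\hat p_j)\ge-\frac MK\Var(\tilde p_j)\ge-\frac{Cd}K .
\]
Together with \eqref{eq:regret} and the convexity of $\cW_2^2$, this yields
\[
\cW_2^2(\Law(X),p^*)\le2\delta^2+\frac2J\sum_{j=1}^J\E\,\cW_2^2(p_j,p^*)\le C\Big(\frac{1+\log J}J+\delta+\frac dK\Big).
\]
It suffices to take $\delta=\e^2/C$, $K$ of order $Cd/\e^2$ and $J$ of order $C/\e^3$. One evaluation of $\nabla V_j$ takes at most $J$ evaluations of $\nabla G$, so the total cost is at most $C(d/\e)^c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

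We use the classical device of hiding a well in a random direction.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $r:=L/30\ge10$ and $d:=\lfloor r^2/10\rfloor$. Let $\chi:\R^d\to[0,1]$ be a smooth radial function, equal to $1$ on $\{|x|\le\frac12\}$ and to $0$ on $\{|x|\ge1\}$, with $|\nabla\chi|\le3$ and with $\nabla^2\chi$ bounded in operator norm by an absolute constant. For $|y|=2r$, set
\[
V_y(x):=\frac{|x|^2}2-10r^2\chi\Big(\frac{x-y}r\Big).
\]
Assumption~\ref{ass} holds with the constant $L$ and an absolute constant $M_0$.

The Gaussian law $\mathcal N(y,\frac12I_d)$ gives mass at least $1-2d/r^2\ge\frac45$ to the ball of centre $y$ and radius $r/2$. Using it as a trial density, we get
\[
-10r^2\,p^*\big(|x-y|<r\big)\le\cE_{V_y}(p^*)\le\frac d2+2r^2-8r^2\le-5r^2 .
\]
So $p^*(|x-y|<r)\ge\frac12$. If $\cW_2(\Law(X),p^*)\le1$, it follows that
\[
\PP\big(|X-y|<3r/2\big)\ge\tfrac12-4/r^2\ge\tfrac14 .
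\]

Now draw $y$ uniformly on the sphere of radius $2r$. If a fixed point $x$ satisfies $|x-y|<3r/2$, the angle between $x$ and $y$ has cosine at least $\sqrt7/4$. By the usual bound on spherical caps, this has probability at most $e^{-7d/32}$. Consider an algorithm making at most $k$ queries, and compare it with its run on the potential $|x|^2/2$, with the same random seed. That run is independent of $y$, and the two runs coincide unless one of its queries is within distance $r$ of $y$. A union bound over its queries and its output gives $\frac14\le(k+1)e^{-7d/32}$. Hence $k\ge e^{cL^2}$ for large $L$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Heat Flow}

The following estimate is the explicit counterpart, for the heat flow, of the decomposition into a convex and a Lipschitz function used in \cite{CCRW}. See also \cite{BP}.

\begin{lem}\label{lem:heat}
Let $u=v+w$, where $v$ is $a$-convex with $a\ge0$ and $w$ is $\Lambda$-Lipschitz. Then $-\log P_te^{-u}=v_t+w_t$, where $v_t:=-\log P_te^{-v}$ is $\frac a{1+at}$-convex and $w_t$ is $\frac\Lambda{1+at}$-Lipschitz. If $\nabla v$ and $\nabla w$ are Lipschitz, then so are $\nabla v_t$ and $\nabla w_t$, uniformly for bounded $t$.
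\end{lem}

\begin{proof}
Let $q_x(dy)\propto\exp(-v(y)-|y-x|^2/(2t))\,dy$. Its potential is $(a+1/t)$-convex. The identity $\nabla^2v_t(x)=I/t-\operatorname{Cov}(q_x)/t^2$ and the Brascamp--Lieb inequality give the convexity of $v_t$.

Next, $w_t(x)=-\log\int e^{-w}dq_x$. The Langevin diffusions of $q_x$ and $q_{x'}$ have drifts that differ by the constant $(x-x')/t$. Couple them synchronously from the same point. Their distance then stays below $|x-x'|/(1+at)$. Letting their time tend to infinity, we obtain a coupling of $q_x$ and $q_{x'}$ with the same almost sure bound. This gives the Lipschitz constant of $w_t$.

For the last claim, let $\nabla u$ be $K$-Lipschitz and use the identity for the Hessian with $u$ in place of $v$. For $t\le1/(2K)$, the covariance lies between $(1/t+K)^{-1}$ and $(1/t-K)^{-1}$, by the Cram\'er--Rao and Brascamp--Lieb inequalities. So the Hessian is bounded by $2K$. For larger $t$, the covariance is bounded by \eqref{eq:BP}. The same argument applies to $v$.
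\end{proof}

\subsection{Change of Norm}

The next lemma relies on the usual decomposition of a measure by a Gaussian observation, as in \cite{BB}.

\begin{lem}\label{lem:norm}
Let $\|\cdot\|\le\|\cdot\|_Q$ be two Euclidean norms. Let $\pi\propto e^{-S}$, where $S-\frac12\|\cdot\|_Q^2+\frac t2\|\cdot\|^2$ is convex for some $t>0$. If $\CLS(\pi)\le C_*$ for $\|\cdot\|$, then $\CLS(\pi)\le1+t+C_*t^2$ for $\|\cdot\|_Q$.
\end{lem}

\begin{proof}
Let $X\sim\pi$ and $Y:=X+t^{-1/2}\xi$, where $\xi$ is an independent standard Gaussian vector for $\|\cdot\|$. The law of $Y$ has constant at most $C_*+1/t$ for $\|\cdot\|$. The conditional law $\pi^y$ of $X$ given $Y=y$ has a $1$-convex potential for $\|\cdot\|_Q$, hence also for $\|\cdot\|$.

For a smooth bounded $f>0$, set $\bar f(y):=\int f\,d\pi^y$. Then $\nabla\bar f(y)$ equals $t\bar f(y)$ times the difference between the means of $f\pi^y/\bar f(y)$ and $\pi^y$. By Talagrand's inequality for $\pi^y$,
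\[
\frac{\|\nabla\bar f(y)\|^2}{\bar f(y)}\le2t^2\Ent_{\pi^y}f .
\]
Therefore
\[
\Ent_\pi f=\E\Ent_{\pi^Y}f+\Ent\bar f(Y)\le(1+t+C_*t^2)\,\E\Ent_{\pi^Y}f .
\]
We conclude by the log-Sobolev inequality of $\pi^y$ for $\|\cdot\|_Q$, whose constant is at most $1$.
\end{proof}

\end{document}
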